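\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmarginratio=1:1,top=32mm]{geometry}
\usepackage[round,authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\vep}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\allowdisplaybreaks

\begin{document}

\title[Large degrees under attack]{How Far Does the Tail Reach? Large Degrees in Preferential Attachment under Attack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gong and Samorodnitsky found that the limiting degree distribution of a preferential attachment graph under attack has a power, stretched exponential or exponential tail, according to the strength of the attack. We replace their three asymptotic formulas by a single one that holds uniformly through the phase transition. We then prove that it describes the finite graph at degree $k$ exactly when the predicted number of vertices of that degree diverges, with normal fluctuations in this range and Poisson limits at its end. We determine the largest degree in all three regimes and in a critical window of width $1/\log n$, and we obtain the optimal rate of convergence of the empirical degree distribution. The main tool is a coupling of the whole degree sequence with independent random variables.
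\end{abstract}

\maketitle

\section{Introduction}

A network under attack is a finite object, and what often matters most is the fate of its best connected nodes. A limiting degree distribution says little about these nodes, since it is obtained by letting the network grow while the degree stays fixed. This paper asks how far into the tail the limiting distribution can be trusted, and what happens at the point where it stops being accurate.

The effect of edge deletion on preferential attachment has been studied mostly through expected degree counts. \cite{CFV} obtained power laws under moderate deletion. \cite{WDLC} and \cite{DL} found that heavy deletion produces exponential tails, and the former also identified an intermediate critical case; see further \cite{Val}, and \cite{CS} for a recent mean-field analysis. The degree of a fixed vertex in such models is treated by \cite{LV} and \cite{DY}.

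Our starting point is the work of \cite{GS}. They introduced the model studied here and proved that its empirical in-degree distribution converges to a limit $(p_k)$. Their main theorem gives the exact asymptotics of $p_k$ as $k\to\infty$, for fixed parameters, in three separate cases. The constants in the two off-critical formulas degenerate as the critical curve is approached. Moreover, their error bounds transfer the formulas to the graph at time $n$ only where $p_k$ exceeds a small negative power of $n$.

We remove both restrictions. We give one formula for $p_k$, with an error bound uniform in the parameters. We show that it holds for the graph itself if and only if $np_k\to\infty$. The largest degree turns out to be of order $n^a$, $(\log n)^2$ or $\log n$ in the three regimes, and we prove a limit theorem for it in each of them and in the window that joins them. The convergence theorem of \cite{GS} is also brought to its optimal order.

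The closest results we know concern other models. For the preferential attachment tree without deletion, \cite{BL} proved concentration of the degree counts, simultaneously for all degrees up to a logarithmic factor from the optimal range. They also suggested that the underlying indicators should be nearly independent. In the absence of deletion the largest degree was found by \cite{Mori}, and persistence of the hub by \cite{Gal}; \cite{HL} show how vertex death can destroy persistence. \cite{CL} found the same three orders of magnitude for the largest families of a branching population with neutral mutations, with limit theorems in the critical and subcritical cases. The branching property they use is not available here, because the rates of addition and deletion are normalized by two different random totals. Our argument builds on the negative binomial law of a birth and death process with immigration \citep{Ken}, and on the use of P\'olya urns and of negative binomial mixtures in preferential attachment \citep{BBCS,Ross}. The additional ingredient is a colouring of the edges that keeps an exact urn structure in the presence of deletions.

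Section \ref{s:model} recalls the model and Section \ref{s:main} states the results. The coupling is constructed in Section \ref{s:coupling}. Sections \ref{s:tails} and \ref{s:max} deal with the tail and with the largest degree. The Appendix contains the estimates on the random numbers of edges and vertices.

Throughout, the parameters range over a compact set $\cK\subset(1/2,1)\times(0,\infty)$. The positive constants $c,C$, and those implied by $O(\cdot)$ and $\asymp$, depend only on $\cK$ and may vary from line to line.

\section{The model}\label{s:model}

Let $(\pi,\delta)\in\cK$. The directed graph $G(n)$ has $v_n$ vertices and $e_n$ edges, and $G(0)$ is a single edge between two vertices. We label these two vertices $1,2$ in random order, and the later ones $3,4,\dots$ as they arrive. Let $d_n(i)$ be the in-degree of $i$ in $G(n)$, with $d_n(i)=0$ for $i>v_n$. Step $j\ge1$ is an addition if $e_{j-1}=0$. Otherwise it is an addition with probability $\pi$ and a deletion with probability $1-\pi$.
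\begin{itemize}
\item At an addition a new vertex arrives, so that $v_j=v_{j-1}+1$. It sends an edge to the vertex $i\le v_j$ with probability $(d_{j-1}(i)+\delta)/S_j$, where $S_j=e_{j-1}+\delta v_j$. A loop is allowed.
\item At a deletion a uniformly chosen edge is removed.
\end{itemize}
Let $A_j$ be the indicator that step $j$ is an addition. We call $\cS=\sigma(A_1,A_2,\dots)$ the \emph{schedule}. It determines all $v_j$ and $e_j=2v_j-j-3$. In particular $n/2\le v_n\le n+2$.

\begin{remark}
The type of a step depends on the past only through the earlier types. Hence, given $\cS$, the graph evolves by the two rules above, applied in a prescribed order.
\end{remark}

\begin{remark}
Unless they are said to be fixed, the parameters may depend on $n$ in our limit theorems. In that case $G(n)$ is the $n$th graph of the process run with parameters $(\pi_n,\delta_n)\in\cK$.
\end{remark}

\section{Main results}\label{s:main}

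Let $N_k(n)$ be the number of vertices of $G(n)$ with in-degree $k$, and let $p_k(n)=N_k(n)/v_n$. Put
\[
\alpha_0=\frac{\pi}{2\pi-1+\delta\pi},\qquad \alpha_2=\frac{1-\pi}{2\pi-1},\qquad a=\alpha_0-\alpha_2<1 .
\]
The critical curve is $a=0$. Define
\[
x(t)=\alpha_0\int_0^te^{as}\,ds,\qquad h(t)=\frac1{1+x(t)},\qquad
b_k(h)=\omega_kh^\delta(1-h)^k,\qquad \omega_k=\frac{\Gamma(k+\delta)}{\Gamma(\delta)\,k!}.
\]
Thus $b_\cdot(h(t))$ is the negative binomial law with shape $\delta$ and mean $\delta x(t)$. Set
\begin{equation}\label{e:pk}
p_k=\int_0^\infty e^{-t}b_k(h(t))\,dt,\qquad \bar p_k=\sum_{l\ge k}p_l .
\end{equation}
The first theorem shows, among other things, that this is the limiting distribution of \cite{GS}.

For given $n$ let $t(u)=\max(\log(\pi n/u),0)$, and let $Y_1,\dots,Y_{n+2}$ be independent with
\[
\PP(Y_i=k)=\nu_i(k):=\int_{i-1}^i b_k\bigl(h(t(u))\bigr)\,du .
\]
A change of variable gives
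\begin{equation}\label{e:mean}
\sum_i\nu_i(k)=\pi np_k,\qquad k\ge1 .
\end{equation}

\begin{thm}\label{t:coupling}
For every $n\ge1$ there is a coupling of $G(n)$ and $(Y_i)$ with the following property. If $H_k$ is the number of labels $i$ such that exactly one of $d_n(i)$ and $Y_i$ equals $k$, then
\begin{equation}\label{e:Hk}
\EE H_k\le C\sqrt{np_k/k}+\beta_k\qquad\text{for all }k\ge1,
\end{equation}
where the numbers $\beta_k=\beta_k(n)\ge0$ satisfy
\begin{equation}\label{e:beta}
\beta_k\le Ck^{-\min(1,\delta)},\qquad \sum_k\beta_k\le C,\qquad \sum_kk\beta_k\le C(1+x(\log n)).
\end{equation}
Furthermore, for all $n\ge1$ and $\epsilon>0$,
\begin{equation}\label{e:conc}
\PP\Bigl(\sum_{k\ge0}|p_k(n)-p_k|>\epsilon\Bigr)\le 2e^{-c\epsilon^2n},
\end{equation}
and $\EE\sum_k|p_k(n)-p_k|\asymp n^{-1/2}$ for large $n$.
\end{thm}

\begin{remark}
Theorem 3.1 of \cite{GS} bounds $\sum_k|\EE p_k(n)-p_k|$ by a negative power of $n$, with exponent at most $0.1$ in their proof. It also gives concentration of each single $p_k(n)$, with $n/(\log n)^2$ in the exponent. Both bounds follow from \eqref{e:conc}.
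\end{remark}

Our main theorem concerns the tail. Let
\[
\eta=\log(\alpha_0/\alpha_2),\qquad \ell=\eta/a,\qquad s_0=\max(0,-\eta),\qquad
f(s)=\frac{s^{\delta-1}}{s+\eta}\Bigl(\frac{s}{s+\eta}\Bigr)^{1/a}.
\]
At $a=0$ these are defined by continuity, so that $\ell=1/\alpha_0$ and $f(s)=s^{\delta-2}e^{-1/(\alpha_0s)}$. Note that $\ell\asymp1$. Put
\begin{equation}\label{e:phat}
\hat p_k=\frac{Kk^{\delta-1}}{\Gamma(\delta)}\int_{s_0}^\infty e^{-ks}f(s)\,ds,\qquad
K=\begin{cases}\alpha_0^{-1}(\alpha_0\ell)^{1+1/a}&\text{if }a>0,\\ \alpha_0^{-1}e^{1/(2\alpha_0)}&\text{if }a=0,\\ \alpha_2^{-1}(\alpha_2\ell)^{1-\delta-1/a}&\text{if }a<0.\end{cases}
\end{equation}
The constant $K$ is continuous across the critical curve.

\begin{thm}\label{t:tails}
{\rm(a)} As $k\to\infty$, uniformly over $\cK$,
\[
p_k=\hat p_k\Bigl(1+O\Bigl(\frac1{\sqrt k+|a|k}\Bigr)\Bigr).
\]

{\rm(b)} Let $k=k_n\to\infty$ and $\lambda_n=\pi np_k$. If $\lambda_n\to\infty$, then $(N_k(n)-\lambda_n)/\sqrt{\lambda_n}$ converges in law to a standard normal variable. If $\lambda_n\to\lambda<\infty$, then $N_k(n)$ converges in law to a Poisson variable with mean $\lambda$. Consequently,
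\[
p_k(n)/\hat p_k\to1\ \text{ in probability}\quad\text{if and only if}\quad n\hat p_k\to\infty .
\]

{\rm(c)} For all $n,k\ge1$,
\[
\EE\Bigl|\sum_{l\ge k}N_l(n)-\pi n\bar p_k\Bigr|\le C\bigl(\sqrt{n\bar p_k}+1\bigr).
\]
\end{thm}

\begin{remark}
Fix the parameters, and write $B=1/a$ and $\rho=\alpha_0/\alpha_2$. For $a\ne0$, apply Watson's lemma at $s_0$ to the integral in \eqref{e:phat}. For $a=0$ the integral equals $2(\alpha_0k)^{(1-\delta)/2}K_{\delta-1}(2\sqrt{k/\alpha_0})$, where the Bessel function satisfies $K_{\delta-1}(z)\sim\Gamma(1/2)(2z)^{-1/2}e^{-z}$. This gives
\begin{equation}\label{e:GS}
\Gamma(\delta)\,p_k\sim\begin{cases}
\alpha_0^Ba^{-B-1}\Gamma(\delta+B)\,k^{-B-1}&\text{if }a>0,\\[2pt]
\Gamma(1/2)e^{1/(2\alpha_0)}\alpha_0^{-\delta/2-1/4}\,k^{\delta/2-3/4}e^{-2\sqrt{k/\alpha_0}}&\text{if }a=0,\\[2pt]
\alpha_2^{-1}(1-\rho)^{\delta+B-1}\Gamma(-B)\,k^{\delta+B-1}\rho^k&\text{if }a<0,
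\end{cases}
\end{equation}
which is Theorem 3.2 of \cite{GS}. For $a>0$, part (b) says that the power law holds in $G(n)$ precisely for $k=o(n^{a/(1+a)})$. By (c), its cumulative version holds for $k=o(n^a)$.
\end{remark}

Finally, let $M_n=\max_id_n(i)$, and let $I_n$ be the smallest label at which the maximum is attained. For $\kappa\in\mathbb R$ put $\chi_\kappa(s)=\int_0^se^{\kappa r}dr$. The function $(1-s)\chi_\kappa(s)$ is strictly log-concave on $(0,1)$. We denote its maximum by $\Phi(\kappa)$ and its maximizer by $s_\kappa$.

\begin{thm}\label{t:max}
{\rm(a)} For fixed parameters with $a>0$, $n^{-a}M_n$ converges a.s.\ to a strictly positive limit with finite moments of all orders. The label $I_n$ is a.s.\ eventually constant.

{\rm(b)} If $\limsup_na\le0$, then
\begin{equation}\label{e:max}
\sup_k\bigl|\PP(M_n<k)-e^{-\pi n\bar p_k}\bigr|\to0 .
\end{equation}
Moreover, the following hold.
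\begin{enumerate}
\item[(i)] For fixed parameters with $a<0$, uniformly in the integer $k$,
\[
\PP(M_n<k)=\exp\bigl(-\Theta\rho^{\,k-m_n}\bigr)+o(1),\qquad m_n=\frac{\log n+(\delta+B-1)\log\log n}{|\eta|},
\]
where $\Theta=\pi\Gamma(-B)(\alpha_2\ell)^{1-\delta-B}/(|a|\Gamma(\delta))$. Also $\log I_n/\log n\to1$ in probability.
\item[(ii)] For fixed parameters with $a=0$ and every real $v$,
\[
\PP\bigl(2\sqrt{M_n/\alpha_0}-\log n-(\delta-\tfrac12)\log\log n\le v\bigr)\to\exp(-\Theta_0e^{-v}),
\]
where $\Theta_0=\pi2^{1/2-\delta}\Gamma(1/2)e^{1/(2\alpha_0)}/\Gamma(\delta)$.
\item[(iii)] If $a\log n\to\kappa\in\mathbb R$ and $\alpha_0\to\alpha$, then in probability
\[
\frac{M_n}{(\log n)^2}\to\alpha\Phi(\kappa),\qquad \frac{\log I_n}{\log n}\to1-s_\kappa .
\]
\end{enumerate}
\end{thm}

\begin{remark}
On the critical curve $\Phi(0)=1/4$ and $s_0$ in (iii) equals $1/2$, so the hub has degree about $\alpha_0(\log n)^2/4$ and label $n^{1/2+o(1)}$. The assumption in (b) cannot be dropped. For fixed $a>0$, \eqref{e:max} would give a Fr\'echet limit for $n^{-a}M_n$, and such a limit does not have all moments finite.
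\end{remark}

\begin{remark}
The law of the schedule enters the proofs only through the bound \eqref{e:w} of the Appendix. The theorems therefore hold for any schedule that is drawn in advance, never deletes from a graph without edges, and satisfies that bound. Periodic attacks are an example.
\end{remark}

\section{Coupling and concentration}\label{s:coupling}

This section proves Theorem \ref{t:coupling}. We show that, given the degrees of the younger vertices, the degree of vertex $i$ is a mixture of beta-binomial laws. We compare these with $\nu_i$, and then reveal the degrees from the youngest vertex to the oldest.

We will use some elementary facts. The function
\begin{equation}\label{e:zeta}
\zeta(t):=-h'(t)/h(t)=\alpha_0e^{at}h(t)=a+\alpha_2h(t)
\end{equation}
is decreasing, with values in $(0,\alpha_0]$. There is $a'\in[1/2,1)$, depending only on $\cK$, such that
\begin{equation}\label{e:x}
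x(s+t)=x(s)+e^{as}x(t),\qquad ce^{at}\le1+x(t)\le Ce^{a't}.
\end{equation}
For $k\ge1$ we have $\omega_k\asymp k^{\delta-1}$, and therefore $b_k(h)\le C/k$ for all $h$, and $p_k\le C/k$.

Fix $n$ and $2\le i\le n+2$, and write $\theta=\delta i$. We colour the edges red and white. If $i\ge3$, let $\tau_i$ be the step at which $i$ arrives, and colour white all edges created before that step. If $i=2$, put $\tau_2=0$ and colour the initial edge red. Let $r_j(l)$ and $\tilde d_j(l)$ be the numbers of red and of white edges into $l$ at time $j$. At an addition $j\ge\tau_i$, the new edge is
\begin{itemize}
\item red and points to $l\le i$ with probability $(r_{j-1}(l)+\delta)/S_j$;
\item white and points to $l\le i$ with probability $\tilde d_{j-1}(l)/S_j$;
\item white and points to $l$, where $i<l\le v_j$, with probability $(\tilde d_{j-1}(l)+\delta)/S_j$.
\end{itemize}
The colours do not change the law of the graph, and all edges into $i$ are red. Let $R_{i,j}=\sum_{l\le i}r_j(l)$ and $R_i=R_{i,n}$.

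Let $\mathrm{DM}(R)$ be the law of the counts of the types $1,\dots,i$ in the first $R$ draws from a P\'olya urn with initial weights $\delta,\dots,\delta$. Each of its marginals is the beta-binomial law
\[
Q_i(R,k)=\binom Rk\frac{\Gamma(k+\delta)\,\Gamma(R-k+\theta-\delta)\,\Gamma(\theta)}{\Gamma(\delta)\,\Gamma(\theta-\delta)\,\Gamma(R+\theta)},\qquad 0\le k\le R,
\]
which has mean $R/i$. We set $Q_i(R,k)=0$ for $k>R$.

\begin{lemma}\label{l:urn}
Given $\cS$ and the history of $R_{i,j}$ and of all white degrees up to time $n$, the vector $(r_n(l))_{l\le i}$ has law $\mathrm{DM}(R_i)$. In particular, with $\mathcal F_i=\sigma(d_n(l):l>i)$,
\[
q_i(k):=\PP(d_n(i)=k\mid\mathcal F_i)=\EE[Q_i(R_i,k)\mid\mathcal F_i].
\]
\end{lemma}

\begin{proof}
We use induction on time. For $i\ge3$ the claim is trivial before $\tau_i$. For $i=2$ it holds at time $0$ because of the random labelling.

At a later step, one of the following happens: a red edge is added, a red edge is deleted, or a specified white degree changes. Given $\cS$ and the full past, the probabilities of these alternatives depend only on $\cS$, the red total and the white degrees. Learning which of them occurs therefore does not alter the conditional law $\mathrm{DM}(R)$ of the red vector before the step. A white change leaves this vector as it is. A red addition is one more draw from the urn, and it yields $\mathrm{DM}(R+1)$. A red deletion removes a uniformly chosen draw, and it yields $\mathrm{DM}(R-1)$ because the draws are exchangeable.

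The last claim follows since $d_n(i)=r_n(i)$, while $d_n(l)=\tilde d_n(l)$ for $l>i$.
\end{proof}

For $u\in(i-1,i]$ define
\[
\vep(u)=\frac1i+\frac{|R_i/\theta-x(t(u))|}{1+x(t(u))}.
\]
Proposition \ref{p:app} in the Appendix shows that
\begin{equation}\label{e:eps}
\PP(\vep(u)>s)\le Ce^{-cis^2}\quad(0<s\le1),\qquad \EE\,\vep(u)^r\le C_r\quad(r\ge1).
\end{equation}
The error made by replacing $Q_i$ with $b_k$ will be measured by
\[
U_k(h)=k^{-1}(kh)^\delta(1+kh)^2(1-\gamma h)^{k-1}.
\]
Here $\gamma=(1-(1-h_*)^{3/4})/h_*\in(0,1)$, with $h_*=\max_{\cK}h(1)<1$. By concavity,
\begin{equation}\label{e:gamma}
1-\gamma h\le(1-h)^{3/4}\qquad\text{for }0\le h\le h_* .
\end{equation}

\begin{lemma}\label{l:compare}
For all $i\ge2$, $R\ge0$ and $k\ge1$ we have $Q_i(R,k)\le Ck^{-\min(1,\delta)}$. There is $\vep_0\in(0,1)$, depending only on $\cK$, such that on the event $\{\vep(u)\le\vep_0\}$, with $h=h(t(u))$,
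\[
|Q_i(R_i,k)-b_k(h)|\le C\vep(u)U_k(h)\qquad\text{for all }k\ge1 .
\]
\end{lemma}

\begin{proof}
Let $\theta'=\theta-\delta-1$, and choose $i_0$ so that $\theta'\ge\theta/2\ge1$ for $i\ge i_0$. For such $i$ put
\[
\hat h=\frac{\theta'}{\theta'+R},\qquad y_l=\frac{(R-l)_+}{(R-l)_++\theta'}\le y_0=1-\hat h .
\]
Then
\begin{equation}\label{e:Q}
Q_i(R,k)=\omega_k\frac{\Gamma(\theta)\Gamma(\theta+R-\delta)}{\Gamma(\theta-\delta)\Gamma(\theta+R)}\prod_{l=0}^{k-1}y_l
=\omega_k\hat h^\delta\bigl(1+O(1/i)\bigr)\prod_{l=0}^{k-1}y_l .
\end{equation}
Hence $Q_i(R,k)\le Cb_k(\hat h)\le C/k$.

For $i<i_0$ and $1\le k\le R$, Stirling's formula gives
\[
Q_i(R,k)\le Ck^{\delta-1}(R-k+1)^{\theta-\delta-1}R^{1-\theta}.
\]
This is at most $C/k$ if $R\ge2k$, and at most $Ck^{-\min(1,\theta-\delta)}$ if $R<2k$. Since $\theta-\delta\ge\delta$, the first claim follows.

For the second claim take $R=R_i$ and $\vep=\vep(u)\le\vep_0$. If $\vep_0$ is small enough, then $i\ge1/\vep_0\ge i_0$, $\hat h=h(1+O(\vep))$ and $\hat h\ge\gamma h$. We claim that
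\begin{equation}\label{e:prod}
0\le y_0^k-\prod_{l<k}y_l\le(1+k\hat h)^2y_0^{k-1}/\theta'.
\end{equation}
If $k\le(R+\theta')/2$, then $y_0-y_l\le2l\hat h^2/\theta'$ for $l<k$, and the difference is at most $y_0^{k-1}\sum_{l<k}(y_0-y_l)$. Otherwise $2k\hat h/\theta'>1$, and the difference is at most $y_0^k$. Both cases give \eqref{e:prod}. By the mean value theorem,
\[
|(1-\hat h)^k-(1-h)^k|\le C\vep kh(1-\gamma h)^{k-1}.
\]
Insert this, \eqref{e:prod} and $\hat h^\delta=h^\delta(1+O(\vep))$ into \eqref{e:Q}, and recall that $1/i\le\vep$.
\end{proof}

The next estimate is what allows us to treat the three regimes together.

\begin{lemma}\label{l:env}
For all $k\ge1$,
\[
U_k(1)+\int_0^\infty e^{-t/2}U_k(h(t))\,dt\le C\sqrt{p_k/k}.
\]
\end{lemma}

\begin{proof}
Write $h=h(t)$ and $W(t)=e^{-t}(kh)^\delta(1-h)^k$, so that $kp_k\asymp\int_0^\infty W$. By \eqref{e:zeta}, $ch(t)\le h(t')\le h(t)$ for $t'\in[t,t+1]$. Thus $W(t')\ge cW(t)$ there, and
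\begin{equation}\label{e:supW}
\sup_tW(t)\le Ckp_k .
\end{equation}
For $t\ge1$, \eqref{e:gamma} gives $(1-\gamma h)^{k-1}\le C(1-h)^{k/2}e^{-kh/4}$, whence
\[
ke^{-t/2}U_k(h)\le CW(t)^{1/2}\psi(kh),\qquad \psi(v)=v^{\delta/2}(1+v)^2e^{-v/4}.
\]
The function $\psi$ is bounded and integrable. For $t\le1$ we have $U_k(h(t))\le CU_k(h(1))$, so \eqref{e:supW} takes care of $U_k(1)$ and of the integral over $[0,1]$. It remains to show that $\int_1^\infty W^{1/2}\psi(kh)\,dt\le C(\sup W)^{1/2}$.

We have $(\log W)'=-1-\delta\zeta+kh\zeta/(1-h)$, and the last term decreases to $0$. Let $T$ be the first time $t\ge1$ at which this term is at most $1/2$. On $[T,\infty)$ we have $(\log W)'\le-1/2$, so $\int_T^\infty W^{1/2}\le4W(T)^{1/2}$. On $[1,T)$ we have $-(kh)'=kh\zeta\ge(1-h_*)/2$, so $\int_1^T\psi(kh)\,dt\le C\int_0^\infty\psi$. The two bounds give the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:coupling}]
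Let $q_1$ be the conditional law of $d_n(1)$ given all the other degrees. Generate the pairs $(d_n(i),Y_i)$ in the order $i=n+2,\dots,1$, using at each stage a maximal coupling of $q_i$ and $\nu_i$. The degree sequence then has the correct law, and the graph can be sampled given its degrees. The $Y_i$ are independent because the laws $\nu_i$ are not random. Under a maximal coupling both variables equal $k$ with probability $\min(q_i(k),\nu_i(k))$. Hence
\[
\EE H_k=\sum_i\EE|q_i(k)-\nu_i(k)|.
\]
By Lemmas \ref{l:urn} and \ref{l:compare},
\[
\EE H_k\le C\int_1^{n+2}\EE[\min(1,\vep(u))]\,U_k(h(t(u)))\,du+\beta_k,
\]
where
\[
\beta_k=\PP(d_n(1)=k)+\nu_1(k)+\sum_{i\ge2}\int_{i-1}^i\EE\Bigl[\bigl(Q_i(R_i,k)+b_k(h(t(u)))\bigr)\one_{\{\vep(u)>\vep_0\}}\Bigr]du .
\]
By \eqref{e:eps}, $\EE\min(1,\vep(u))\le Cu^{-1/2}$. Substituting $u=\pi ne^{-t}$ for $u\le\pi n$, we bound the first integral by $C\sqrt n$ times the left-hand side in Lemma \ref{l:env}. This proves \eqref{e:Hk}.

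The variables $d_n(1)$ and $d_n(2)$ have the same law, and $\PP(\vep(u)>\vep_0)\le Ce^{-ci}$. With Lemma \ref{l:compare}, this gives the first two bounds in \eqref{e:beta}. For the third, note that the means of $Q_i(R_i,\cdot)$ and $b_\cdot(h(t(u)))$ are both at most $\delta(1+\vep(u))(1+x(\log n))$ when $u\ge1$. Also $\EE[(1+\vep(u))\one_{\{\vep(u)>\vep_0\}}]\le Ce^{-ci}$, by \eqref{e:eps} and the Cauchy--Schwarz inequality. The remaining terms are $\EE d_n(1)=\EE R_2/2$ and $\EE Y_1$. They are covered by \eqref{e:eps} and by the following consequence of \eqref{e:x}:
\begin{equation}\label{e:EY}
\max_i\EE Y_i\le\delta\int_0^\infty e^{-s}x(s+\log n)\,ds\le C(1+x(\log n)).
\end{equation}

To prove \eqref{e:conc} we use the norm $\|Z\|_*=\inf\{s>0:\EE e^{Z^2/s^2}\le2\}$. Conditional expectations do not increase it, and it is equivalent to the best $s$ in the bound $\PP(|Z|>z)\le2e^{-z^2/s^2}$. Let $\Delta_i$ be the total variation distance between $q_i$ and $\nu_i$. Since $\sum_{k\ge1}U_k(h)\le C$ for $h\in(0,1]$, Lemmas \ref{l:urn} and \ref{l:compare} give
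\[
\Delta_i\le C\int_{i-1}^i\EE[\min(1,\vep(u))\mid\mathcal F_i]\,du,\qquad i\ge2 .
\]
So $\|\Delta_i\|_*\le Ci^{-1/2}$ by \eqref{e:eps}. Let $H=\#\{i:d_n(i)\ne Y_i\}$. The difference $H-\sum_i\Delta_i$ is a sum of $n+2$ martingale differences bounded by $1$. Azuma's inequality and the triangle inequality now give $\|H\|_*\le C\sqrt n$.

Let $N'_k=\#\{i:Y_i=k\}$ and $Z=\sum_{k\ge1}|N'_k-\pi np_k|$. Choose $r\in(1,2]$ with $ra'<1$. The $r$th moment of $b_\cdot(h(t))$ is at most $C(1+x(t))^r$, so $\sum k^rp_k\le C$ by \eqref{e:x}, and hence $\sum\sqrt{p_k}\le C$. By \eqref{e:mean} and independence, $\EE Z\le\sum_k\sqrt{\pi np_k}\le C\sqrt n$. Changing one $Y_i$ changes $Z$ by at most $2$, so McDiarmid's inequality gives $\|Z\|_*\le C\sqrt n$. Finally,
\[
v_n\sum_{k\ge0}|p_k(n)-p_k|\le2\sum_{k\ge1}|N_k(n)-v_np_k|\le4H+2Z+2|v_n-\pi n| .
\]
Here $v_n\ge n/2$, and $\|v_n-\pi n\|_*\le C\sqrt n$ by Lemma \ref{l:w}. This proves \eqref{e:conc} and the upper bound on the expectation.

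For the lower bound let $\lambda=\pi np_k$. If $k$ is large, then $\nu_i(k)\le1/2$ for all $i$. So $N'_k$ has variance at least $\lambda/2$, and its fourth central moment is at most $3\lambda^2+\lambda$. For $\lambda\ge1$, H\"older's inequality gives $\EE|N'_k-\lambda|\ge c\sqrt\lambda$. Therefore
\[
\EE|N_k(n)-v_np_k|\ge c\sqrt\lambda-\EE H_k-p_k\EE|v_n-\pi n|\ge(c-Ck^{-1/2})\sqrt\lambda-C .
\]
It suffices to fix a large $k$ and let $n\to\infty$.
\end{proof}

\section{Tail asymptotics}\label{s:tails}

We first prove the part of Theorem \ref{t:tails} that concerns $(p_k)$ alone, together with two regularity bounds.

\begin{proposition}\label{p:tail}
Theorem \ref{t:tails}{\rm(a)} holds. Moreover, with $a_+=\max(a,0)$,
\begin{equation}\label{e:reg}
p_0\ge c,\qquad p_{k}\ge cp_{k-1},\qquad \bar p_k\le C(a_++k^{-1/2})\,kp_k\qquad(k\ge1).
\end{equation}
\end{proposition}

\begin{proof}
Write $y=1-h(t)=e^{-s}$. As $t$ increases from $0$ to $\infty$, $s$ decreases from $\infty$ to $s_0$, and
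\[
\frac{dy}{dt}=(1-y)(\alpha_0-\alpha_2y),\qquad \alpha_0-\alpha_2y=\alpha_0(1-e^{-s-\eta}),\qquad e^{-t}=\Bigl(\frac{1-e^{-s}}{1-e^{-s-\eta}}\Bigr)^{1/a}.
\]
The last formula is understood as a limit when $a=0$. Let $\varphi(s)=(1-e^{-s})/s=\int_0^1e^{-sr}dr$. Then \eqref{e:pk} becomes
\begin{equation}\label{e:exact}
p_k=\frac{\omega_k}{\alpha_0}\int_{s_0}^\infty e^{-ks}f(s)\Psi(s)\,ds,
\end{equation}
where
\[
\Psi(s)=\frac{e^{-s}\varphi(s)^{\delta-1}}{\varphi(s+\eta)}\exp\Bigl(-\ell\int_0^1(\log\varphi)'(s+\eta r)\,dr\Bigr).
\]
For $a\neq0$ the exponential factor is $(\varphi(s)/\varphi(s+\eta))^{1/a}$. We have $\varphi(|\eta|)=1/(\alpha_0\ell)$ for $a>0$, $\varphi(|\eta|)=1/(\alpha_2\ell)$ for $a<0$, and $(\log\varphi)'(0)=-1/2$. It follows that $\Psi(s_0)=\alpha_0K$. The first two derivatives of $\log\varphi$ are, up to sign, the mean and the variance of a law on $[0,1]$, so they are bounded. Hence there is $L$, depending only on $\cK$, such that
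\begin{equation}\label{e:Psi}
e^{-Lz}\le\Psi(s)/\Psi(s_0)\le e^{Lz},\qquad z:=s-s_0\ge0 .
\end{equation}

For real $k\ge1$ let $\langle\cdot\rangle_k$ denote the expectation under the probability density proportional to $e^{-ks}f(s)$ on $(s_0,\infty)$, and let $m(k)=\langle z\rangle_k$. The function $s(s+\eta)f(s)$ vanishes at $s_0$ and has derivative $(\delta(s+\eta)+\ell)f(s)$. Also $s(s+\eta)=z(z+|\eta|)$. Integration by parts gives
\[
k\langle z(z+|\eta|)\rangle_k=\delta\langle s+\eta\rangle_k+\ell\le C(1+m(k)).
\]
By Jensen's inequality, $km(k)(m(k)+|\eta|)\le C(1+m(k))$. This shows first that $m(k)\le C$, and then that
\[
m(k)\le C/(\sqrt k+|a|k).
\]
For a constant $L'$ and $k\ge2L'+2$ we have
\begin{equation}\label{e:tilt}
\langle e^{L'z}\rangle_k=\exp\int_{k-L'}^km(r)\,dr,\qquad
\langle e^{-L'z}\rangle_k\ge e^{-L'm(k)},\qquad
\langle ze^{L'z}\rangle_k=m(k-L')\langle e^{L'z}\rangle_k .
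\end{equation}
Thus $\langle\Psi\rangle_k=\alpha_0K\bigl(1+O(1/(\sqrt k+|a|k))\bigr)$. Since $\omega_k=k^{\delta-1}(1+O(1/k))/\Gamma(\delta)$, part (a) follows from \eqref{e:exact}.

The bound $p_0\ge c$ is clear. The numbers $p_k/\omega_k$ are the moments of a measure on $(0,1)$, so their successive ratios increase. This gives $p_k\ge cp_{k-1}$.

For the last bound, recall that $\sum_{l\ge k}b_l(1-y)$ is an incomplete beta function, with derivative $k\omega_ky^{k-1}(1-y)^{\delta-1}$ in $y$. Integrating by parts in $t$, we get
\[
\bar p_k=k\int_0^\infty e^{-t}b_k(h(t))\,\frac{\alpha_0-\alpha_2y}{y}\,dt .
\]
The fraction is at most $Ce^z(z+a_+)$. So $\bar p_k/(kp_k)\le C\langle\Psi e^z(z+a_+)\rangle_k/\langle\Psi\rangle_k$, and \eqref{e:Psi} and \eqref{e:tilt} give the claim for large $k$. For bounded $k$ it follows from $p_k\ge c^{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tails}{\rm(b)} and {\rm(c)}]
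The count $N'_k$ is a sum of independent indicators, each with mean at most $C/k$, and $\EE N'_k=\lambda_n$. If $\lambda_n\to\infty$, its variance is $\lambda_n(1+o(1))$ and it is asymptotically normal. If $\lambda_n\to\lambda$, it is asymptotically Poisson. By Theorem \ref{t:coupling},
\[
\EE|N_k(n)-N'_k|\le C\sqrt{\lambda_n/k}+Ck^{-\min(1,\delta)},
\]
so the same limits hold for $N_k(n)$.

Since $v_n/(\pi n)\to1$ in probability and $p_k\sim\hat p_k$, the condition $n\hat p_k\to\infty$ implies $p_k(n)/\hat p_k\to1$. If the condition fails, then $\lambda_n\to\lambda<\infty$ along a subsequence. Along it $\PP(p_k(n)=0)\to e^{-\lambda}>0$. This proves (b).

For $l\ge k$, \eqref{e:reg} gives
\[
\sqrt{\frac{p_l}{l}}\le C(a_++k^{-1/2})^{1/2}\frac{p_l}{\sqrt{\bar p_l}}\le C(a_++k^{-1/2})^{1/2}\bigl(\sqrt{\bar p_l}-\sqrt{\bar p_{l+1}}\bigr).
\]
Summing \eqref{e:Hk} and using \eqref{e:beta}, we obtain
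\begin{equation}\label{e:sumH}
\sum_{l\ge k}\EE H_l\le C(a_++k^{-1/2})^{1/2}\sqrt{n\bar p_k}+C\min\Bigl(1,\frac{1+x(\log n)}{k}\Bigr).
\end{equation}
The sum $\sum_{l\ge k}N'_l$ has mean $\pi n\bar p_k$ and variance at most $\pi n\bar p_k$, so (c) follows.
\end{proof}

\section{The largest degree}\label{s:max}

We begin with part (b) of Theorem \ref{t:max}, where the coupling matches the largest degrees exactly.

\begin{proof}[Proof of Theorem \ref{t:max}{\rm(b)}]
Fix $\Lambda>1$, and let $k_n$ be the largest $k$ with $\pi n\bar p_k\ge\Lambda$. By \eqref{e:reg}, $k_n\to\infty$ and $\pi n\bar p_{k_n}\le C\Lambda$. We claim that
\begin{equation}\label{e:small}
x(\log n)/k_n\to0 .
\end{equation}
Otherwise, for some $L$, we have $k_n\le Lx(\log n)$ along a subsequence, and there $x(\log n)\to\infty$. Fix an integer $J\ge1$. By \eqref{e:x},
\[
x(\log n)=x(\log(J/\pi))+(J/\pi)^ax(t(J))
\]
for large $n$. Since $\limsup a\le0$, eventually $x(t(u))\ge x(\log n)/2\ge k_n/(2L)$ for all $u\le J$. The law $b_\cdot(1/(1+x))$ increases stochastically with $x$. For $x=k_n/(2L)$ it gives mass at least $c_L/k_n$ to each integer in $[k_n,2k_n]$, where $c_L>0$ does not depend on $J$. Hence $\pi n\bar p_{k_n}\ge Jc_L$ eventually along the subsequence. For large $J$ this is a contradiction.

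By \eqref{e:sumH} and \eqref{e:small}, with probability tending to $1$ we have $d_n(i)=Y_i$ whenever either of them is at least $k_n$. Also $\PP(\max_iY_i<k_n)\le e^{-\Lambda}$. As $\Lambda$ is arbitrary,
\begin{equation}\label{e:match}
\PP\bigl(M_n=\max\nolimits_iY_i=Y_{I_n}\bigr)\to1 .
\end{equation}
By \eqref{e:EY} and \eqref{e:small}, $\max_i\PP(Y_i\ge k_n)\to0$. So, uniformly in $k\ge k_n$,
\[
\PP(\max\nolimits_iY_i<k)=\prod_i\bigl(1-\PP(Y_i\ge k)\bigr)=e^{-\pi n\bar p_k}+o(1).
\]
For $k<k_n$, both $\PP(\max_iY_i<k)$ and $e^{-\pi n\bar p_k}$ are at most $e^{-\Lambda}$. This proves \eqref{e:max}.

(i) By \eqref{e:GS}, $\bar p_k\sim p_k/(1-\rho)$. Thus $\pi n\bar p_k\sim\Theta\rho^{k-m_n}$ when $k-m_n$ stays bounded, and monotonicity handles the other $k$. Since $1-h(t)<\rho$ for all $t$, we have $\PP(Y_i\ge k)\le Ck^\delta\rho^k$. For $k=\lfloor(1-\epsilon)m_n\rfloor$ this is $n^{-1+\epsilon+o(1)}$. So with high probability no label $i\le n^{1-2\epsilon}$ has $Y_i\ge k$, while $M_n\ge k$. Now apply \eqref{e:match}.

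(ii) By \eqref{e:GS}, $\bar p_k\sim\sqrt{\alpha_0k}\,p_k$. In terms of $z=2\sqrt{k/\alpha_0}$ this reads $\pi\bar p_k\sim\Theta_0z^{\delta-1/2}e^{-z}$. Substitute $z=\log n+(\delta-\frac12)\log\log n+v+o(1)$ in \eqref{e:max}.

(iii) Let $k=\lceil v(\log n)^2\rceil$ with $v>0$, and let $u=\pi n^{1-s}$. Then $t(u)=s\log n$ and $x(t(u))=(\alpha\chi_\kappa(s)+o(1))\log n$. Uniformly for $s$ in compact subsets of $(0,2]$,
\[
\sum_{l\ge k}b_l(h(t(u)))=(\log n)^{O(1)}\bigl(1-h(t(u))\bigr)^k=n^{-v/(\alpha\chi_\kappa(s))+o(1)}.
\]
The left-hand side increases with $s$, which bounds it for $s$ near $0$. The range $s>2$ contributes at most $1/n$ to its integral in $u$. Thus an interval of values of $s$ contributes $n^{\sup g+o(1)}$ to $\sum_i\PP(Y_i\ge k)$, where the supremum is over the interval and
\[
g(s)=1-s-\frac{v}{\alpha\chi_\kappa(s)} .
\]
Note that $g(s)>0$ if and only if $v<\alpha(1-s)\chi_\kappa(s)$. If $v>\alpha\Phi(\kappa)$, then $\sum_i\PP(Y_i\ge k)\to0$. If $v<\alpha\Phi(\kappa)$, the sum diverges, and $\max_iY_i\ge k$ with high probability by independence. Finally, given a neighbourhood of $s_\kappa$, take $v<\alpha\Phi(\kappa)$ so close to $\alpha\Phi(\kappa)$ that $\sup g<0$ outside it. Both claims now follow from \eqref{e:match}.
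\end{proof}

\begin{proof}[Proof of Theorem \ref{t:max}{\rm(a)}]
Here constants may depend on the fixed value $a>0$. The $r$th factorial moment of $Q_i(R,\cdot)$ is at most $C_r(R/i)^r$. By Lemma \ref{l:urn}, \eqref{e:eps} and the symmetry between the labels $1$ and $2$,
\begin{equation}\label{e:mom}
\EE\,d_n(i)^r\le C_r(n/i)^{ar}\qquad\text{for all integers }n,i,r\ge1 .
\end{equation}

We use $g_j$, $w_m$ and $c_0$ from the Appendix. Fix $m$ and work on the $\cS$-measurable event $\{w_m\le c_0\}$, whose probability tends to $1$ as $m\to\infty$. Let $\Pi_j=\prod_{l=m+1}^jg_l$. By \eqref{e:g}, $\Pi_j\asymp(j/m)^a$. Since $w_{m'}\downarrow0$ a.s.\ as $m'\to\infty$, \eqref{e:g} also shows that $\Pi_j/j^a$ has a positive limit.

Given $\cS$ and the past, the mean of $d_j(i)$ is at least $g_jd_{j-1}(i)$. So $(d_j(i)/\Pi_j)_{j\ge m}$ is a nonnegative submartingale. By \eqref{e:mom} and Doob's inequality, for $r\ge2$,
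\[
\EE\Bigl[\sup_{j\ge m}\bigl(d_j(i)/j^a\bigr)^r;\ w_m\le c_0\Bigr]\le C_ri^{-ar}.
\]
Take $r>1/a$ and sum over $i$. We conclude that, almost surely, each $d_n(i)/n^a$ has a limit $\xi_i$, and $\sup_{j\ge m}d_j(i)/j^a\to0$ as $i\to\infty$. Hence $n^{-a}M_n\to\xi=\max_i\xi_i$. By \eqref{e:mom} and Fatou's lemma, $\xi$ has all moments.

For $k=\lceil\epsilon n^a\rceil$, \eqref{e:GS} shows that $n\bar p_k$ tends to a constant multiple of $\epsilon^{-1/a}$. Theorem \ref{t:tails}(c) and Markov's inequality give $\limsup_n\PP(M_n<k)\le C\epsilon^{1/(2a)}$ for small $\epsilon$. So $\xi>0$ a.s.

It remains to exclude ties. Let $l<i$, and use the colouring associated with $i$. Then $d_n(i)-d_n(l)=r_n(i)-r_n(l)-\tilde d_n(l)$ and $R_i\ge d_n(i)$. By Lemma \ref{l:urn},
\[
\PP\bigl(d_n(i)\ge\epsilon n^a,\ |d_n(i)-d_n(l)|\le s\epsilon n^a\bigr)\le\sup_{R\ge\epsilon n^a}\,\sup_{z}\,\PP\bigl(|r(i)-r(l)-z|\le sR\bigr),
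\]
where $r(\cdot)$ has law $\mathrm{DM}(R)$. As $R\to\infty$, $(r(i)-r(l))/R$ converges in law to the difference of two coordinates of a Dirichlet vector, which has no atoms. Letting $n\to\infty$ and then $s\to0$, we get $\PP(\xi_i=\xi_l>\epsilon)=0$. So $\xi$ is attained at a unique label, and $I_n$ equals this label for all large $n$.
\end{proof}

\appendix
\section{Approximations}

The purpose of this appendix is to prove \eqref{e:eps}. We measure the irregularity of the schedule after time $m$ by
\[
w_m=\sup_{j\ge m}\frac{|v_j-\pi j|+3}{m^{1/4}j^{3/4}} .
\]
This quantity is nonincreasing in $m$, and $w_m\ge3/m$.

\begin{lemma}\label{l:w}
For $m\ge1$ and $0<s\le1$,
\begin{equation}\label{e:w}
\PP(w_m>s)\le Ce^{-cms^2}.
\end{equation}
Consequently $\|v_n-\pi n\|_*\le C\sqrt n$.
\end{lemma}

\begin{proof}
Let $A'_j$ be i.i.d.\ Bernoulli variables with mean $\pi$, and realize the schedule by taking $A_j=A'_j$ unless $e_{j-1}=0$. Let $F_j$ be the number of $l\le j$ with $A_l\ne A'_l$. Then $e_j=1+\sum_{l\le j}(2A'_l-1)+2F_j$, and $e_j=1$ whenever $F_j$ jumps. So $2F_\infty$ is at most the depth of the minimum of a simple random walk with positive drift, and it has an exponential tail. Also
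\[
|v_j-\pi j|\le\Bigl|\sum_{l\le j}(A'_l-\pi)\Bigr|+F_\infty+2 .
\]
By Hoeffding's maximal inequality, for each integer $r\ge0$,
\[
\PP\Bigl(\max_{j\le2^{r+1}m}|v_j-\pi j|+3>s2^{3r/4}m\Bigr)\le C\exp(-cms^22^{r/2}).
\]
Summing over $r$ gives \eqref{e:w} when $ms^2\ge1$, and otherwise \eqref{e:w} is trivial. The last claim follows from $|v_n-\pi n|\le\min(nw_n,3n)$.
\end{proof}

Put $g_j=1+1/S_j$ at an addition and $g_j=1-1/e_{j-1}$ at a deletion.

\begin{lemma}\label{l:det}
There is $c_0\in(0,1)$, depending only on $\cK$, such that if $w=w_m\le c_0$ and $m\le j\le n$, then
\begin{align}
\prod_{l=j+1}^ng_l&=(n/j)^a\,e^{O(w)},\label{e:g}\\
\sum_{l=j+1}^n\frac{A_l}{S_l}\prod_{r=l+1}^ng_r&=x(\log(n/j))+O(w)\bigl(1+x(\log(n/j))\bigr).\label{e:X}
\end{align}
\end{lemma}

\begin{proof}
Let $\mu=2\pi-1$, and recall that $e_l=2v_l-l-3$. For $l>m$, the quantities $e_{l-1}/(\mu l)$ and $S_l/((\mu+\delta\pi)l)$ are both $1+O(w(m/l)^{1/4})$. For small $c_0$ it follows that
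\[
\log g_l=\frac{A_l}{(\mu+\delta\pi)l}-\frac{1-A_l}{\mu l}+O\bigl(wm^{1/4}l^{-5/4}\bigr).
\]
The error terms add up to $O(w)$. Replacing $A_l$ by $\pi$ turns the main terms into $a/l$. The partial sums $\sum_{r\le l}(A_r-\pi)=v_l-2-\pi l$ are at most $wm^{1/4}l^{3/4}\le wl$ in absolute value for $l\ge m$. Summation by parts then shows that the replacement costs $O(w)$ in total. This proves \eqref{e:g}.

By \eqref{e:g}, the left-hand side of \eqref{e:X} equals
\[
\frac{1+O(w)}{\mu+\delta\pi}\sum_{l=j+1}^nA_l\phi(l),\qquad \phi(l)=n^al^{-1-a}.
\]
We have $|\phi(l+1)-\phi(l)|\le C\phi(l)/l$. Summation by parts shows that replacing $A_l$ by $\pi$ changes the sum by $O(w)(1+(n/j)^a+\sum_l\phi(l))$. Finally,
\[
\sum_{l=j+1}^n\phi(l)=(1+O(1/m))\,x(\log(n/j))/\alpha_0,
\]
and $(n/j)^a\le C(1+x(\log(n/j)))$ by \eqref{e:x}.
\end{proof}

Now fix $i\ge2$, and return to the red totals $R_{i,j}$ and to $\theta=\delta i$. Let $X_j=\EE[R_{i,j}\mid\cS]/\theta$. Given $\cS$, the red total is a Markov chain. At a step $j\ge\max(\tau_i,1)$ it moves from $R$ to $R+1$ with probability $(R+\theta)/S_j$ if the step is an addition. It moves to $R-1$ with probability $R/e_{j-1}$ if the step is a deletion. Therefore
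\begin{equation}\label{e:rec}
X_j=g_jX_{j-1}+A_j/S_j\qquad(j\ge\max(\tau_i,1)).
\end{equation}
Moreover $X_j=0$ for $j<\tau_i$, and $X_j\le(j+1)/\theta$ for all $j$.

\begin{lemma}\label{l:chernoff}
For all $s>0$,
\[
\PP\bigl(|R_i/\theta-X_n|>s(1+X_n)\mid\cS\bigr)\le2e^{-c\theta\min(s,s^2)}.
\]
\end{lemma}

\begin{proof}
We show by induction on $j$ that
\begin{equation}\label{e:mgf}
\EE[z^{R_{i,j}}\mid\cS]\le\bigl(1-X_j(z-1)\bigr)^{-\theta}\qquad\text{if }z>0\text{ and }X_j(z-1)<1 .
\end{equation}
We use Bernoulli's inequality $1+bv\le(1-v)^{-b}$, valid for $b\ge0$ and $v<1$. For $i\ge3$ the claim is trivial before $\tau_i$. For $i=2$ and $j=0$ it is Bernoulli's inequality with $b=\theta$ and $v=(z-1)/\theta$.

At an addition put $v=(z-1)/S_j<1$. Starting from $R$, the conditional mean of $z^{R_{i,j}}$ is
\[
z^R\bigl(1+(R+\theta)v\bigr)\le(1-v)^{-\theta}(z')^R,\qquad z'=z/(1-v).
\]
By \eqref{e:rec}, $(1-v)(1-X_{j-1}(z'-1))=1-X_j(z-1)$, and the induction hypothesis applies to $z'$. At a deletion the conditional mean is
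\[
z^R\Bigl(1+R\,\frac{1/z-1}{e_{j-1}}\Bigr)\le(z')^R,\qquad z'=z+\frac{1-z}{e_{j-1}},
\]
and $X_{j-1}(z'-1)=X_j(z-1)$. This proves \eqref{e:mgf}.

Taking $z=e^\lambda$ with $|\lambda|\le1/(4(1+X_n))$, we obtain
\[
\log\EE\bigl[e^{\lambda(R_i-\theta X_n)}\mid\cS\bigr]\le C\theta\lambda^2(1+X_n)^2 .
\]
The lemma follows from Chernoff's bound.
\end{proof}

\begin{proposition}\label{p:app}
The bounds \eqref{e:eps} hold for all $n\ge1$, $2\le i\le n+2$ and $u\in(i-1,i]$.
\end{proposition}

\begin{proof}
Write $x=x(t(u))$. For the first bound we may assume that $i\ge4$ and $s\ge2/i$. Let $m=i-3$, so that $m\le\tau_i-1$ and $m<n$, and suppose that $w=w_m\le c_0$. We claim that
\begin{equation}\label{e:Xx}
|X_n-x|\le Cw(1+x).
\end{equation}
If $\tau_i\le n$, then by \eqref{e:rec} $X_n$ is the left-hand side of \eqref{e:X} with $j=\tau_i-1$. Since $v_j=i-1$, we have $|u-\pi j|\le wj$, and so $\log(n/j)=t(u)+O(w)$. The function $\log(1+x(\cdot))$ is Lipschitz by \eqref{e:zeta}, and \eqref{e:Xx} follows. If $\tau_i>n$, then $X_n=0$ and $u>v_n\ge(\pi-w)n$. Hence $t(u)=O(w)$, and \eqref{e:Xx} holds again.

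So for a small constant $c_1$, on the event $\{w_m\le c_1s\}$ we have $|X_n-x|\le s(1+x)/4$ and $1+X_n\le2(1+x)$. On this event, $\vep(u)>s$ forces $|R_i/\theta-X_n|>s(1+X_n)/8$. The first bound in \eqref{e:eps} now follows from Lemmas \ref{l:w} and \ref{l:chernoff}.

For the second bound let $\sigma=\min\{m\ge1:w_m\le c_0\}$. By \eqref{e:w} it has an exponential tail. Put $m=\max(\sigma,i-3)$. For $j\le m$ we have $X_j\le(m+1)/\theta\le C\sigma$. If $n>m$, then \eqref{e:rec}, Lemma \ref{l:det} and \eqref{e:x} give
\[
X_n\le C(1+X_m)\bigl(1+x(\log(n/m))\bigr),
\]
and $\log(n/m)\le t(u)+C$ because $m\ge u/4$. In either case $1+X_n\le C\sigma(1+x)$. By Lemma \ref{l:chernoff}, $\EE[|R_i/\theta-X_n|^r\mid\cS]\le C_r(1+X_n)^r$. Hence $\EE\,\vep(u)^r\le C_r\EE\sigma^r$, which is bounded.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Berger et al.(2014)]{BBCS} N. Berger, C. Borgs, J. T. Chayes and A. Saberi (2014). Asymptotic behavior and distributional limits of preferential attachment graphs. \emph{Ann. Probab.} 42, 1--40.

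\bibitem[Brightwell and Luczak(2012)]{BL} G. Brightwell and M. Luczak (2012). Vertices of high degree in the preferential attachment tree. \emph{Electron. J. Probab.} 17. arXiv:1012.5550.

\bibitem[Champagnat and Lambert(2013)]{CL} N. Champagnat and A. Lambert (2013). Splitting trees with neutral Poissonian mutations II: largest and oldest families. \emph{Stochastic Process. Appl.} 123. arXiv:1108.4812.

\bibitem[Constantino and Saa(2026)]{CS} E. R. Constantino and A. Saa (2026). Evolving scale-free networks and node-based random edge deletion. arXiv:2602.18892.

\bibitem[Cooper et al.(2004)]{CFV} C. Cooper, A. Frieze and J. Vera (2004). Random deletion in a scale-free random graph process. \emph{Internet Math.} 1, 463--483.

\bibitem[De Ambroggio and Yip(2024)]{DY} U. De Ambroggio and H. C. Yip (2024). Degree evolution in a general growing network. \emph{Statist. Probab. Lett.} 211, 110151.

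\bibitem[Deijfen and Lindholm(2009)]{DL} M. Deijfen and M. Lindholm (2009). Growing networks with preferential deletion and addition of edges. \emph{Physica A} 388. arXiv:1509.07032.

\bibitem[Galashin(2016)]{Gal} P. Galashin (2016). Existence of a persistent hub in the convex preferential attachment model. \emph{Probab. Math. Statist.} 36.

\bibitem[Gong and Samorodnitsky(2026)]{GS} X. Gong and G. Samorodnitsky (2026). How robust is scale-free structure? Phase transitions in preferential attachment model under attack. arXiv:2609.10839.

\bibitem[Heydenreich and Lodewijks(2025)]{HL} M. Heydenreich and B. Lodewijks (2025). Preferential attachment trees with vertex death: lack of persistence of the maximum degree. arXiv:2503.08675.

\bibitem[Kendall(1948)]{Ken} D. G. Kendall (1948). On some modes of population growth leading to R. A. Fisher's logarithmic series distribution. \emph{Biometrika} 35, 6--15.

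\bibitem[Lindholm and Vallier(2011)]{LV} M. Lindholm and T. Vallier (2011). On the degree evolution of a fixed vertex in some growing networks. \emph{Statist. Probab. Lett.} 81.

\bibitem[M\'ori(2005)]{Mori} T. F. M\'ori (2005). The maximum degree of the Barab\'asi--Albert random tree. \emph{Combin. Probab. Comput.} 14, 339--348.

\bibitem[Ross(2013)]{Ross} N. Ross (2013). Power laws in preferential attachment graphs and Stein's method for the negative binomial distribution. \emph{Adv. in Appl. Probab.} 45, 876--893.

\bibitem[Vallier(2013)]{Val} T. Vallier (2013). Transition of the degree sequence in the random graph model of Cooper, Frieze, and Vera. \emph{Stoch. Models} 29.

\bibitem[Wu et al.(2008)]{WDLC} X.-Y. Wu, Z. Dong, K. Liu and K.-Y. Cai (2008). On the degree sequence and its critical phenomenon of an evolving random graph process. arXiv:0806.4684.

\end{thebibliography}

\end{document}
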